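\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newcommand{\CC}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Stability of rectangular Kronecker coefficients]{A short proof of the stability of rectangular Kronecker coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Manivel's theorem expressing the stable rectangular
Kronecker coefficients through invariants of $\fsl_n$. It consists in setting one
matrix equal to the identity in a highest weight vector, and undoing this
substitution with Cramer's rule.
\end{abstract}

\maketitle

\section{Introduction}

To a partition $\lambda$ of size $|\lambda|=N$ correspond an irreducible complex
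representation $[\lambda]$ of the symmetric group $\cS_N$ and a Schur functor
$S_\lambda$. The Kronecker coefficient $k_{\lambda,\mu,\nu}$ is the multiplicity of
$[\lambda]$ in $[\mu]\otimes[\nu]$.

The case where $\mu$ and $\nu$ both equal the rectangle $(d^n)$, with $n$ rows of
length $d$, arises in geometric complexity theory (see \cite{ip}). For a partition
$\rho$ and positive integers $d,n$, put
$$k_\rho(d,n)=k_{\lambda,(d^n),(d^n)},\qquad \lambda=(dn-|\rho|,\rho),$$
with the value zero if $\lambda$ is not a partition. The purpose of this note is to
give a simpler proof of the following result of Manivel \cite[Theorem 1]{man}.

\begin{theo}
Let $\rho$ be a partition.
\begin{enumerate}
\item One has $k_\rho(d,n)=k_\rho(n,d)$, and this number is non decreasing in each
of $d$ and $n$.
\item If $d\ge|\rho|$, then $k_\rho(d,n)=\dim S_\rho(\fsl_n)^{GL_n}$.
\end{enumerate}
\end{theo}

Here $\fsl_n$ is the subspace of trace zero in the space $M_n$ of complex
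$n\times n$ matrices, and the invariants are taken for the conjugation action.

The proof in \cite{man} compares two decompositions of a Schur module. It uses the
Littlewood--Richardson rule for rectangles, then the Pieri formula and an induction
to isolate a single coefficient; monotonicity comes from a separate argument, the
semigroup property. The limit value was obtained again in \cite[Corollary 4]{man2},
from the Borel--Weil theorem and Taylor expansions along subvarieties of flag
manifolds. That $k_\rho(d,n)$ is eventually constant also follows from the more
general stability theorems of \cite{pp} and \cite{ss}. In the proof below, one
substitution yields the monotonicity, the limit value and the bound $d\ge|\rho|$
together.

The substitution itself is not new. Domokos \cite{dom} showed that setting one matrix
equal to the identity maps the ring of $SL_n\times SL_n$-invariants of $r+1$ matrices
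onto the ring of conjugation invariants of $r$ matrices; preimages are written with
the adjugate matrix (see \cite[Corollary 2.17]{dm}). According to \cite{iqs}, these
two rings are also compared in the preprint \cite{ans}, which we have not seen.
Closest to this note is \cite[\S 3.4]{man}, where Manivel suggests looking for a
geometric proof based on inverting the first matrix. He uses a birational map of
quotients and the Borel--Weil theorem to lift invariants of $\fsl_n$ for large $d$,
and reformulates his theorem as the bijectivity of this lift. What we add is that, on
highest weight vectors written as polynomials, Domokos's substitution inverts the
lift, and that this proves the theorem with no geometry at all.

\section{Proof of the theorem}

We use two textbook formulas, valid for all finite dimensional complex vector spaces
$U,V$ (see \cite[I.(4.3) and I.(7.9)]{mcd}):
\begin{equation}\label{classical}
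Sym(U\otimes V)=\bigoplus_\mu S_\mu U\otimes S_\mu V,\qquad
S_\lambda(U\otimes V)=\bigoplus_{\mu,\nu}k_{\lambda,\mu,\nu}\,S_\mu U\otimes S_\nu V.
\end{equation}

The first one gives the usual polynomial model of a Schur module. For a vector space
$E$ and integers $\alpha=(\alpha_1,\ldots,\alpha_s)$, let $P_\alpha(E)$ be the space of
polynomial functions of $s$ vectors of $E$ which
\begin{itemize}
\item are homogeneous of degree $\alpha_i$ in the $i$-th vector, and
\item do not change when a multiple of one vector is added to a later one.
\end{itemize}
These are the highest weight vectors of weight $\alpha$ for $GL_s$ in
$Sym(E^\vee\otimes\CC^s)$. Hence $P_\alpha(E)\simeq S_\alpha(E^\vee)$ as a
$GL(E)$-module if $\alpha$ is a partition, and $P_\alpha(E)=0$ otherwise.

Fix $n$ and $\rho=(\rho_1,\ldots,\rho_r)$, and let $\lambda=(dn-|\rho|,\rho)$. We
write the two numbers to be compared as dimensions of spaces of polynomials.

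Let $A_d$ be the space of $F\in P_\lambda(M_n)$ such that
\begin{equation}\label{semi}
F(gX_0h,\ldots,gX_rh)=\det(gh)^d\,F(X_0,\ldots,X_r)\qquad\forall g,h\in GL_n.
\end{equation}
Under left and right multiplication $M_n^\vee\simeq\CC^n\otimes\CC^n$, and the
character $\det^d$ is $S_{(d^n)}\CC^n$. So the second formula in (\ref{classical})
says that
$$\dim A_d=k_\rho(d,n).$$

Let $B$ be the space of $f\in P_\rho(M_n)$ which are invariant under simultaneous
conjugation, and under the addition of a scalar matrix to any argument. In other
words $B=P_\rho(M_n/\CC I)^{GL_n}$. The trace form identifies the dual of $M_n/\CC I$
with $\fsl_n$, so
$$\dim B=\dim S_\rho(\fsl_n)^{GL_n}.$$

Now, to $F\in A_d$ associate
$$f(Y_1,\ldots,Y_r)=F(I,Y_1,\ldots,Y_r).$$
This polynomial lies in $P_\rho(M_n)$. It is conjugation invariant, by (\ref{semi})
with $h=g^{-1}$. It is unchanged when a multiple of $I$ is added to some $Y_i$,
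because $I$ is the first argument of $F$. Thus $f\in B$. Moreover $f$ determines $F$:
for invertible $X_0$, (\ref{semi}) with $g=X_0^{-1}$ and $h=I$ gives
\begin{equation}\label{lift}
F(X_0,\ldots,X_r)=\det(X_0)^d\,f(X_0^{-1}X_1,\ldots,X_0^{-1}X_r).
\end{equation}

Conversely, take any $f\in B$ and define a rational function $F$ by (\ref{lift}).
Then $F(I,Y_1,\ldots,Y_r)=f(Y_1,\ldots,Y_r)$, and $F$ has the three invariance
properties required of an element of $A_d$:
\begin{itemize}
\item it is homogeneous of degree $dn-|\rho|$ in $X_0$, and $\rho_i$ in $X_i$ for
$i\ge1$;
\item adding $tX_i$ to $X_j$, for $i<j$, adds $tX_0^{-1}X_i$ to the $j$-th argument
of $f$; this is a scalar matrix if $i=0$ and a multiple of an earlier argument
otherwise, so $F$ does not change;
\item replacing every $X_i$ by $gX_ih$ conjugates all the arguments of $f$ by
$h^{-1}$, so (\ref{semi}) holds.
\end{itemize}
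Therefore $F\mapsto f$ is an isomorphism of $A_d$ onto
$$B_d=\{f\in B\ :\ \text{the right-hand side of (\ref{lift}) is a polynomial}\},$$
and $k_\rho(d,n)=\dim B_d$.

Clearly $B_d\subset B_{d+1}$, so $k_\rho(d,n)$ is non decreasing in $d$. By Cramer's
rule $X_0^{-1}=\adj(X_0)/\det(X_0)$, where the adjugate $\adj(X_0)$ is polynomial in
$X_0$. Since $f$ has total degree $|\rho|$, the right-hand side of (\ref{lift}) equals
$$\det(X_0)^{d-|\rho|}\,f(\adj(X_0)X_1,\ldots,\adj(X_0)X_r).$$
Hence $B_d=B$ for $d\ge|\rho|$, which is the second assertion.

Finally we argue for the symmetry as in \cite{man}. The representation $[n^d]$ is
$[d^n]$ twisted by the sign character \cite[I.7, Example 2]{mcd}, so the two have
the same tensor square. This gives $k_\rho(d,n)=k_\rho(n,d)$, and with it the
monotonicity in $n$. \qed

\section{Complements}

The theorem is now proved. In \cite[Remark 1]{man} its range is extended to
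$2d\ge|\rho|+\rho_1$, by means of a vanishing theorem for Kronecker coefficients.
We show that this refinement, in a slightly stronger form, can also be read off from
(\ref{lift}).

\subsection{Below the stable range}
For $f\in B$, let $\delta(f)$ be the total degree of $f$ in the entries of the first
rows of $Y_1,\ldots,Y_r$, with $\delta(0)=-\infty$. This degree governs all the
coefficients $k_\rho(d,n)$, stable or not.

\begin{prop}
For all positive integers $d$ and $n$,
$$k_\rho(d,n)=\dim\{f\in B\ :\ \delta(f)\le d\}.$$
\end{prop}

\begin{proof}
Let $f\in B$ be non zero, and let $e$ be the least integer such that
$$G=\det(X_0)^e\,f(X_0^{-1}X_1,\ldots,X_0^{-1}X_r)$$
is a polynomial. Then $f\in B_d$ if and only if $d\ge e$, so we must show that
$e=\delta(f)$.

By minimality, $G$ is not divisible by the irreducible polynomial $\det(X_0)$. So it
does not vanish identically on the hypersurface $\det(X_0)=0$, nor on the dense
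subset where $X_0$ has rank $n-1$. Put $D_t=\diag(t,1,\ldots,1)$. Every matrix of
rank $n-1$ has the form $gD_0h$ with $g,h\in GL_n$, and $G$ satisfies (\ref{semi})
with exponent $e$. It follows that $G(D_0,X_1,\ldots,X_r)$ is not identically zero.

Write $f=\sum_jf_j$, where $f_j$ is homogeneous of degree $j$ in the entries of the
first rows. Multiplying on the left by $D_t^{-1}$ divides these entries by $t$, so
$$G(D_t,X_1,\ldots,X_r)=\sum_j t^{e-j}f_j(X_1,\ldots,X_r).$$
This is a polynomial in $t$ with non zero constant term. Thus $f_j=0$ for $j>e$ and
$f_e\ne0$.
\end{proof}

\subsection{A better bound}
In the next statement, $\rho_i=0$ for $i>r$.

\begin{coro}
The equality $k_\rho(d,n)=\dim S_\rho(\fsl_n)^{GL_n}$ holds whenever
$$d\ge\rho_1+\Big\lfloor\frac{\rho_2+\cdots+\rho_{2n-1}}{2}\Big\rfloor,$$
and in particular whenever $2d\ge|\rho|+\rho_1$.
\end{coro}

\begin{proof}
Consider a monomial occurring in some $f\in B$. Let $a$ be its degree in the $(1,1)$
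entries of the $Y_i$, let $b$ be its degree in the other entries of the first rows,
and let $c$ be its degree in the other entries of the first columns. Conjugation by
$D_t$ multiplies the monomial by $t^{b-c}$ and fixes $f$, so $b=c$.

The degrees of the monomial in the $n^2$ matrix positions form a weight of the
$GL(M_n)$-module $P_\rho(M_n)\simeq S_\rho(M_n^\vee)$. Any $s$ coordinates of such a
weight add up to at most $\rho_1+\cdots+\rho_s$ \cite[I.(6.5)]{mcd}. Taking $s=1$ and
$s=2n-1$, we get
$$2(a+b)=a+(a+b+c)\le\rho_1+(\rho_1+\cdots+\rho_{2n-1}).$$
As $\delta(f)$ is the largest value of the integer $a+b$, the Proposition applies.
\end{proof}

\subsection{An example}
For $\rho=(m)$ with $m\ge2$, and $n\ge3$, the bound $d\ge m$ cannot be lowered.
Indeed, the polynomial
$$f(Y)=\tr\Big(\big(Y-\tfrac1n\tr(Y)\,I\big)^m\Big)$$
belongs to $B$, and its value at $Y=\diag(t,0,\ldots,0)$ is
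$$\frac{(n-1)^m+(-1)^m(n-1)}{n^m}\;t^m.$$
The coefficient is not zero, so $\delta(f)=m$, and the Proposition gives
$k_{(m)}(m-1,n)<k_{(m)}(m,n)$.

\end{document}
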